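\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\PZ}{PZ}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\minplus}{\,\underline{\oplus}\,}
\newcommand{\maxplus}{\,\overline{\oplus}\,}

\title{\textbf{Vertices and Modules: \\ One Exact Sequence for Graduated Orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The min-plus and max-plus vertices of a polytrope represent the
projective and injective lattices of its graduated order. We give a short,
self-contained proof of this theorem of El Maazouz, Hahn, Nebe, Stanojkovski
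and Sturmfels. Both halves come from one exact sequence, whose failure to
split is detected by a matrix with a single nonzero entry.
\end{abstract}

\section{Introduction}

Consider a discrete valuation ring $\Ocal_K$, not necessarily complete, with
fraction field $K$, uniformizer $p$, and valuation normalized by $\val(p)=1$.
Valuations, inequalities, minima and maxima of vectors and matrices are taken
entry by entry. We write $\minplus$ for the minimum and $\maxplus$ for the maximum.
Let $\mathcal{P}_d$ be the set of real $d\times d$ matrices $M=(m_{ij})$ with
\begin{equation}\label{eq:triangle}
m_{ii}=0 \quad\text{and}\quad m_{ik}\,\leq\, m_{ij}+m_{jk}
\qquad\text{for all } i,j,k.
\end{equation}
Equivalently, $M$ has zero diagonal and is \emph{min-plus idempotent}:
$m_{ik}=\min_j(m_{ij}+m_{jk})$. Such a matrix defines a \emph{polytrope} $Q_M$
and, when its entries are integers, a \emph{graduated order} $\Lambda_M$:
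\begin{align*}
Q_M \,&=\, \{\,u\in\RR^d/\RR{\bf 1} \,:\, u_i-u_j\leq m_{ij}\text{ for all } i,j\,\},\\
\Lambda_M \,&=\, \{\,X\in K^{d\times d} \,:\, \val(X)\geq M\,\}.
\end{align*}
Here ${\bf 1}=(1,\ldots,1)$, and $\Lambda_M$ is a ring by \eqref{eq:triangle}.
Each integer point $u$ of the polytrope gives a left $\Lambda_M$-module,
the \emph{diagonal lattice} $L_u=\{x\in K^d:\val(x)\geq u\}$.

\begin{example}\label{ex:hexagon}
Let $d=3$ and $m_{ij}=1$ for $i\neq j$. Then $Q_M$ is a hexagon with seven
integer points. The corners $(0,1,1),(1,0,1),(1,1,0)$ are its min-plus vertices,
and their lattices are projective. The corners $(1,0,0),(0,1,0),(0,0,1)$ are its
max-plus vertices, and their lattices are injective. The lattice at the center is neither.
\end{example}

The general statement is the central structure theorem of El Maazouz, Hahn,
Nebe, Stanojkovski and Sturmfels \cite[Theorem~16]{EHNSS}, who attribute its
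algebraic part to Plesken \cite[Remark~II.4]{plesken}. They quote the geometry
from \cite{joswig, joskul}. For the algebra, they apply the Krull-Schmidt Theorem,
rely on their classification of the $L_u$ up to isomorphism, and then dualize
the argument. The most elementary earlier proof that we know of is due to
Yang and Yu \cite[Theorem~3.1]{yangyu}, and it treats the projective half.
They take a section of a surjection $\Lambda_M\to L_u$, derive equations for
the matrix that describes it, and locate a unit among the entries.

Our proof needs no decomposition theorem, and it never examines a splitting map.
We show instead that two modules are not isomorphic, by comparing three integers.
This one comparison serves for projectives and injectives alike.
No result from the literature is used.

The note has two further sections. Section~\ref{sec2} is about sums and
intersections. It contains the key step, Lemma~\ref{lem:split}, and also a direct
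proof of the other theorem in \cite{EHNSS}, the formula for Plesken-Zassenhaus orders.
In Section~\ref{sec3} we state and prove the main result, Theorem~\ref{thm:main}.

\section{Sums and Intersections}\label{sec2}

The lattice $L_u$ has the basis $p^{u_1}e_1,\ldots,p^{u_d}e_d$. Applying a matrix
$X=(x_{ij})$ to this basis gives
\begin{equation}\label{eq:stable}
XL_u\subseteq L_u \quad\Longleftrightarrow\quad
\val(x_{ij})\,\geq\, u_i-u_j \ \text{ for all } i,j.
\end{equation}
In particular, $L_u$ is a $\Lambda_M$-module exactly when $u\in Q_M$. Here and below,
a vector is said to lie in $Q_M$ if its class does. Equations and inequalities
between vectors are meant in $\RR^d$.

For a finite nonempty set $\Gamma\subset\ZZ^d$, the \emph{Plesken-Zassenhaus order}
$\PZ(\Gamma)$ consists of the matrices $X$ with $XL_u\subseteq L_u$ for all
$u\in\Gamma$. The following is \cite[Theorem~10]{EHNSS}; see also \cite{shemanske}.
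We argue as in \cite{EHNSS}, with one line in place of their appeal to Kleene stars.

\begin{theorem}\label{thm:PZ}
Let $M$ be the max-plus sum of the matrices $(u_i-u_j)_{i,j}$ for $u\in\Gamma$.
Then $\PZ(\Gamma)=\Lambda_M$, and $M$ lies in $\mathcal{P}_d$.
\end{theorem}

\begin{proof}
Imposing \eqref{eq:stable} for all $u\in\Gamma$ gives $\val(X)\geq M$.
The diagonal of $M$ is zero. If $u\in\Gamma$ attains the maximum $m_{ik}$, then
$m_{ik}=(u_i-u_j)+(u_j-u_k)\leq m_{ij}+m_{jk}$.
\end{proof}

Now fix an integer matrix $M\in\mathcal{P}_d$. The inequalities
$u_i\leq m_{ij}+u_j$ are preserved by $\minplus$, by $\maxplus$, and by adding
multiples of ${\bf 1}$. So $Q_M$ is convex in both tropical senses.
For integer vectors $v,w\in Q_M$ we have $L_v+L_w=L_{v\minplus w}$ and
$L_v\cap L_w=L_{v\maxplus w}$. Hence the maps $x\mapsto(x,-x)$ and
$(x,y)\mapsto x+y$ form an exact sequence of $\Lambda_M$-modules
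\begin{equation}\label{eq:sequence}
0\,\longrightarrow\, L_{v\maxplus w}\,\longrightarrow\, L_v\oplus L_w
\,\longrightarrow\, L_{v\minplus w}\,\longrightarrow\, 0.
\end{equation}

\begin{lemma}\label{lem:split}
If the sequence \eqref{eq:sequence} splits, then $v\leq w$ or $w\leq v$.
\end{lemma}

\begin{proof}
Suppose that $v_i>w_i$ and $v_j<w_j$. The difference $u_i-u_j$ equals $v_i-w_j$
at $u=v\maxplus w$, and it equals $w_i-v_j$ at $u=v\minplus w$. Both integers are
smaller than $v_i-v_j$. Let $X$ be the matrix whose only nonzero entry is
$x_{ij}=p^{v_i-v_j-1}$. By \eqref{eq:stable}, it maps each of the two outer
lattices in \eqref{eq:sequence} into itself, but it does not map $L_v$ into itself.

Choose $n\geq 0$ such that $T=p^nX$ lies in $\Lambda_M$. The inclusion
$TA\subseteq p^nA$ holds when $A$ is the direct sum of the outer modules, and it
fails when $A=L_v\oplus L_w$. So these two $\Lambda_M$-modules are not isomorphic.
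\end{proof}

The sequence \eqref{eq:sequence} is the familiar one for a sum and an intersection.
It is also a classical device to tell modules apart by the larger orders that
act on them, as in the Drozd-Kirichenko rejection lemma; see \cite{drozd}.
What we contribute is the use of these two ideas to prove the theorem below.

\section{Vertices and Modules}\label{sec3}

A point $u\in Q_M$ is a \emph{min-plus vertex} if it is not in the min-plus
convex hull of the other points. Explicitly, whenever $u$ is the minimum of
finitely many vectors in $Q_M$, it is one of them. A \emph{min-plus simplex} in
$\RR^d/\RR{\bf 1}$ is a full-dimensional min-plus convex hull of $d$ points.
The max-plus notions are defined in the same way.

The dual $L_u^*=\Hom_{\Ocal_K}(L_u,\Ocal_K)$ is the right $\Lambda_M$-module of
row vectors $y$ with $\val(y_i)\geq -u_i$ for all $i$. As in \cite{EHNSS}, the
lattice $L_u$ is \emph{injective} if $L_u^*$ is projective. This is the usual
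meaning for lattices over orders. (No $L_u$ is injective among all modules,
since $pL_u\neq L_u$.) Finally, $M$ is in \emph{standard form} if $M\geq0$ and
$m_{ij}+m_{ji}>0$ whenever $i\neq j$.

\begin{theorem}\label{thm:main}
Suppose that $M\in\mathcal{P}_d$ is in standard form. Write $a^{(1)},\ldots,a^{(d)}$
for the columns of $M$, and $b^{(1)},\ldots,b^{(d)}$ for the columns of $-M^t$.
\begin{enumerate}
\item The polytrope $Q_M$ has dimension $d-1$. It is a min-plus simplex with the
$d$ vertices $a^{(j)}$, and a max-plus simplex with the $d$ vertices $b^{(j)}$.
\item Let $M$ and $u\in Q_M$ have integer entries. Then $L_u$ is projective if and
only if $u$ is a min-plus vertex, and $L_u$ is injective if and only if $u$ is a
max-plus vertex.
\end{enumerate}
\end{theorem}

The first part is well known, and so is the expansion \eqref{eq:expand} behind it;
see Johnson and Kambites \cite[Lemmas~1.3, 2.1 and~2.2]{johkam}. We verify it directly.

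\begin{proof}
1. The vectors $a^{(j)}$ and $b^{(j)}$ lie in $Q_M$ by \eqref{eq:triangle}.
Any $u\in Q_M$ satisfies $u_j-m_{ji}\leq u_i\leq u_j+m_{ij}$, with equality
for $j=i$. This says that
\begin{equation}\label{eq:expand}
u\,\,=\,\,\min_{j}\,\bigl(a^{(j)}+u_j{\bf 1}\bigr)
\,\,=\,\,\max_{j}\,\bigl(b^{(j)}+u_j{\bf 1}\bigr).
\end{equation}
So $Q_M$ is the min-plus convex hull of the $a^{(j)}$, and every min-plus vertex
is among them, modulo $\RR{\bf 1}$. Conversely, if $a^{(j)}$ is the minimum of
finitely many vectors in $Q_M$, then one of these, say $v$, has $v_j=0$.
Now \eqref{eq:expand} gives $v\leq a^{(j)}$, so $v=a^{(j)}$.
Exchanging min with max and $\leq$ with $\geq$ proves the same for the $b^{(j)}$.

For $i\neq j$, the function $u_i-u_j$ takes the value $m_{ij}$ at $a^{(j)}$ and
$b^{(i)}$, and the smaller value $-m_{ji}$ at $a^{(i)}$ and $b^{(j)}$.
Hence each list has $d$ distinct points. Moreover, the average of the columns of
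$M$ satisfies $u_i-u_j<m_{ij}$ for all $i\neq j$, so $Q_M$ has dimension $d-1$.

\smallskip

2. As a left module, $\Lambda_M$ is the direct sum of its columns $L_{a^{(j)}}$.
As a right module, it is the direct sum of its rows $L_{b^{(j)}}^*$.
So $L_{a^{(j)}}$ is projective and $L_{b^{(j)}}$ is injective. The choice of
integer representative does not matter, since $L_{u+{\bf 1}}=pL_u\cong L_u$.

For the converse, let $v,w\in Q_M$ be integer vectors. If $L_u$ is projective and
$u=v\minplus w$, then \eqref{eq:sequence} splits. If $L_u$ is injective and
$u=v\maxplus w$, then \eqref{eq:sequence} splits too: its terms are free of finite
rank over $\Ocal_K$, so it is the dual of an exact sequence ending in the
projective module $L_u^*$. In either case, Lemma~\ref{lem:split} gives $u=v$ or $u=w$.
Apply this to \eqref{eq:expand}, separating one term at a time from the remaining ones.
We find that $u$ equals a single term. That term is $a^{(j)}+u_j{\bf 1}$ in the
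projective case, and it is $b^{(j)}+u_j{\bf 1}$ in the injective case.
\end{proof}

\begin{example}
For the hexagon in Example~\ref{ex:hexagon}, two instances of \eqref{eq:sequence} are
\[
\begin{matrix}
0\,\to\, L_{(1,1,0)}\,\to\, L_{(1,0,0)}\oplus L_{(0,1,0)}\,\to\, L_{(0,0,0)}\,\to\,0,\smallskip\\
0\,\to\, L_{(1,1,1)}\,\to\, L_{(1,0,1)}\oplus L_{(0,1,1)}\,\to\, L_{(0,0,1)}\,\to\,0.
\end{matrix}
\]
In each row, the matrix unit $E_{12}$ preserves the outer lattices but not the
first summand in the middle. So the lattices on the left are not injective, and
those on the right are not projective. Up to permuting coordinates, this accounts
for every failure of either property among the seven integer points.
\end{example}

\begin{remark}
The standard form entered only in the dimension of $Q_M$ and the number of its
vertices. The description of the vertices holds for every $M\in\mathcal{P}_d$,
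and part~2 holds for every graduated order $\Lambda_M$. The proof also shows that
both properties can be tested inside the polytrope. If $L_u$ is not projective
(respectively, not injective), then it is the last (respectively, first) term of a
nonsplit sequence \eqref{eq:sequence}.
\end{remark}

\begin{thebibliography}{9}
\begin{small}
\setlength{\itemsep}{-0.4mm}

\bibitem{drozd} Yuriy Drozd:
{\em Rejection lemma and almost split sequences}, {\tt arXiv:2004.01911}.

\bibitem{EHNSS} Yassine El Maazouz, Marvin Anas Hahn, Gabriele Nebe,
Mima Stanojkovski and Bernd Sturmfels:
{\em Orders and polytropes: matrix algebras from valuations}, {\tt arXiv:2107.00503}.

\bibitem{johkam} Marianne Johnson and Mark Kambites:
{\em Convexity of tropical polytopes}, {\tt arXiv:1411.1630}.

\bibitem{joswig} Michael Joswig: {\em Essentials of Tropical Combinatorics},
Graduate Studies in Mathematics, American Mathematical Society, 2022.

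\bibitem{joskul} Michael Joswig and Katja Kulas:
{\em Tropical and ordinary convexity combined}, Adv. Geom. {\bf 10} (2010) 333--352.

\bibitem{plesken} Wilhelm Plesken:
{\em Group Rings of Finite Groups over $p$-adic Integers},
Lecture Notes in Mathematics {\bf 1026}, Springer-Verlag, Berlin, 1983.

\bibitem{shemanske} Thomas Shemanske:
{\em Split orders and convex polytopes in buildings},
J. Number Theory {\bf 130} (2010) 101--115.

\bibitem{yangyu} Tse-Chung Yang and Chia-Fu Yu:
{\em Monomial, Gorenstein and Bass orders},
J. Pure Appl. Algebra {\bf 219} (2015) 767--778.

\end{small}
\end{thebibliography}
\end{document}
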